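\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\cc{{\mathbb C}}
\def\z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\U{{\mathbb U}}
\def\K{{\mathcal K}}
\def\bc{\backslash}
\def\lra{\leftrightarrow}
\def\lj{{\bf LJ}}
\def\tg{\tilde{G}}
\def\disc{{\rm disc}}
\def\cont{{\rm cont}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A short proof of global Jacquet-Langlands]
{A short proof of the global Jacquet-Langlands correspondence for division
algebras in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $D$ be a central division algebra of dimension $n^2$ over a
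global function field. We give a short proof of the theorem of Badulescu and
Roche which puts the automorphic representations of $D^\times$ in bijection with
the $D$-compatible discrete series of $GL_n$, residual ones included.
Multiplicity one and strong multiplicity one for $D^\times$ come with it. The
Arthur-Lafforgue trace formula is replaced by an estimate: we construct test
functions whose norm on the continuous spectrum decreases exponentially, while
the diagonals of their kernels are supported on sets of polynomial size.

\tableofcontents

\section{Introduction}

We give a new proof of the global Jacquet-Langlands correspondence between
$GL_n$ and $D^\times$, for $D$ any central division algebra of dimension $n^2$
over a global field of characteristic $p$. No assumption is made on $p$, on the
ramification of $D$, or on the representations.

The case $n=2$ goes back to Jacquet and Langlands \cite{JL}. Over number fields
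the general theorem is due to Badulescu \cite{Ba3} and Badulescu-Renard
\cite{BRe}. Over function fields, after partial results such as those of
\cite{LRS}, it was obtained by Badulescu and Roche \cite{BR}, and theirs is the
only complete proof we know of. They start from Lafforgue's spectral expansion
of the truncated trace \cite{Laf}. The hard part of their work is to show that
every term attached to a proper parabolic subgroup vanishes. For this they
extend computations of Laumon \cite{Lau} involving $(G,M)$-families, splitting
formulas and normalized intertwining operators.

One would prefer to remove the continuous spectrum by a good choice of test
function. Hecke operators are used in this way in \cite{LV}, \cite{YZ} and
\cite{BLZZ}, and Cai and Xu \cite{CX} do it for all reductive groups over
function fields. This cannot give the whole correspondence: by analytic
continuation, a compactly supported function which kills the continuous spectrum
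kills the residual spectrum too.

We remove the continuous spectrum only in the limit. From a function $f$ coming
from $D^\times$ we build a sequence $f_k$ of fixed level $K$, by adding
commutators at one place where $D$ ramifies and multiplying by the $k$-th power
of a spherical Hecke operator. It has two properties:

- the diagonal of the kernel of $f_k$ is supported on $O(k^{n-1})$ orbits of $K$;

- the norm of $f_k$ on the continuous spectrum is $O(\theta^k)$, with $\theta<1$.

\noindent
So the continuous spectrum contributes $O(k^{n-1}\theta^k)$ to the integral of
the kernel, and its contribution never has to be computed. The same limit
isolates one system of Hecke eigenvalues. No truncated kernel, weighted
character or $(G,M)$-family appears, and from the theory of Eisenstein series we
need only the list of representations which occur in $L^2$.

Three ideas are taken from \cite{BR}: the use of functions with regular support,
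the remark that a proper Levi subgroup fails to transfer at two places at least,
and the last step, from an identity of characters to the theorem. We prove what
we need of them. The role of two places is familiar from Arthur's simple trace
formula \cite{Ar}. Our averaging by commutators is a quantitative relative of
Dixmier's averaging in operator algebras \cite{Di}, and the powers of a Hecke
operator play the part of Langlands's separation argument \cite{La}. As far as
we know, the way these are combined with a count of orbits is new.

The second section is local; its main point is Proposition \ref{average}. In the
third section we recall some global results and state the theorems. The fourth
section contains the proof. Apart from reduction theory and the theory of
central simple algebras, the results we quote are Theorems \ref{localfacts},
\ref{spectral}, \ref{rigid} and \ref{finite}. All are older than \cite{BR}, and
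all are needed there too, directly or through the trace formula, except that we
apply Theorem \ref{rigid} to induced representations as well as discrete ones.

\section{Local}

\subsection{Basic facts}

In this section $F$ is a non archimedean local field with ring of integers $O$,
$G=GL_n(F)$, and $G'=A'^\times$, where $A'$ is a central simple $F$-algebra of
dimension $n^2$ and index $d$. We fix Haar measures on $G$ and $G'$.

For $g$ in $G$ or $G'$, let $P_g$ be its reduced characteristic polynomial. Call
$g$ {\bf regular} if $P_g$ is separable, and write $\tg$, $\tg'$ for the sets of
regular elements. Let $\tg^d$ be the set of $g\in\tg$ such that $d$ divides the
degree of each irreducible factor of $P_g$. These sets are stable under
conjugation and under multiplication by the center.

The centralizer $G_g$ of a regular element is $F[g]^\times$, and regular elements
of the same group with the same polynomial are conjugate. The polynomials of the
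elements of $\tg'$ are those of the elements of $\tg^d$. (The idempotents of
$F[g]$ reduce these facts to the case where $P_g$ is irreducible. There they
follow from the double centralizer and Skolem-Noether theorems, and from the
fact that every extension of $F$ of degree $n$ embeds in $A'$; see
\cite[\S\S 7, 31]{Re}.) For $g\in\tg^d$ and $g'\in\tg'$, the notation $g\lra g'$
means $P_g=P_{g'}$. In that case we identify the two centralizers by
$g\mapsto g'$ and give them the same Haar measure.

Let $H(G)$ be the convolution algebra of locally constant compactly supported
functions, with involution $f^*(g)=\overline{f(g^{-1})}$ and $L^1$ norm
$\|f\|_1$. Let $H(\tg^d)$ be the subspace of functions supported in $\tg^d$ and,
for $K$ an open compact subgroup, let $H(G,K)$ be the subalgebra of
$K$-bi-invariant functions. We use similar notation for other groups. The class
of a regular element $g$ is closed, so the orbital integral
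$$\Phi(f,g)=\int_{G_g\bc G}f(x^{-1}gx)\,dx$$
converges for all $f\in H(G)$. Orbital integrals and traces of admissible
representations are invariant under conjugation. Hence they vanish on
{\bf commutators} $[h_1,h_2]=h_1*h_2-h_2*h_1$.

\subsection{Transfer of functions}

\begin{lemme}\label{transfer}
For every $f'\in H(\tg')$ there is $f\in H(\tg^d)$ such that:

{\rm (a)} $\Phi(f,g)=\Phi(f',g')$ whenever $g\lra g'$;

{\rm (b)} $\int f\psi=\int f'\psi'$ for all locally constant class functions
$\psi$ on $\tg$ and $\psi'$ on $\tg'$ such that $\psi(g)=\psi'(g')$ whenever
$g\lra g'$.
\end{lemme}

{\bf Proof.} Let $g\lra g'$, with common centralizer $T$. Choose an open compact
neighborhood $U$ of $g$ in $T$ whose elements are regular and have pairwise
distinct polynomials. The maps $(x,u)\mapsto x^{-1}ux$ from $(T\bc G)\times U$ to
$G$ and from $(T\bc G')\times U$ to $G'$ are injective. They have the same non
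zero Jacobian $\Delta(u)=|\prod_{i\neq j}(1-u_i/u_j)|$, where the $u_i$ are the
roots of $P_u$. So they are homeomorphisms onto open sets $W\subset\tg^d$ and
$W'\subset\tg'$.

The sets $W'$ cover $\tg'$, so by linearity we may suppose that $f'$ is supported
in one of them. Then $\Phi(f',\cdot)$ is locally constant on $U$. Take $\beta$
locally constant with compact support on $T\bc G$, of integral $1$. Put
$f(x^{-1}ux)=\beta(x)\Phi(f',u)$ on $W$, and $f=0$ elsewhere. Then (a) holds, and
both integrals in (b) equal $\int_U\Delta(u)\psi(u)\Phi(f',u)\,du$.\qed

\medskip
We write $f\lra f'$ when $f$ and $f'$ are as in the lemma.

\begin{lemme}\label{induced}
Let $Q$ be a standard parabolic subgroup of $G$ whose block sizes are not all
divisible by $d$, and let $f\in H(\tg^d)$. Then $f$ vanishes on all conjugates of
$Q$, and $\tr\tau(f)=0$ if $\tau$ is induced from an admissible representation
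$\sigma$ of the Levi quotient of $Q$.
\end{lemme}

{\bf Proof.} For $q\in Q$, the polynomial $P_q$ is a product of factors whose
degrees are the block sizes. So $q\notin\tg^d$. Realize $\tau$ on functions on
$GL_n(O)$. Then $\tau(f)$ is given by the kernel
$(x,y)\mapsto\int_Qf(x^{-1}qy)\,(\delta_Q^{1/2}\sigma)(q)\,dq$, which is zero on
the diagonal.\qed

\subsection{Transfer of unitary representations}

\begin{theo}\label{localfacts}
{\rm (a) (\cite{HC}, \cite{Ba2}, \cite{Le})} The trace of an irreducible smooth
representation $\pi$ of $G$ or $G'$ is given on the regular set by a locally
constant class function $\chi_\pi$. For pairwise non isomorphic representations
of the same group these functions are linearly independent.

{\rm (b) (\cite{BHLS})} Let $\pi$ be an irreducible unitary representation of $G$
which is {\bf $d$-compatible}, that is, $\chi_\pi$ is not identically zero on
$\tg^d$. There are a unique irreducible unitary representation $\lj(\pi)$ of $G'$
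and a sign $\varepsilon(\pi)$ with
$\chi_\pi(g)=\varepsilon(\pi)\chi_{\lj(\pi)}(g')$ whenever $g\lra g'$.

{\rm (c) (\cite{Be})} Normalized parabolic induction takes irreducible unitary
representations of Levi subgroups of $G$ to irreducible representations of $G$.
\end{theo}

The independence in (a) is the usual independence of traces combined with the
local integrability of characters. By Lemma \ref{transfer} (b), if $f\lra f'$ and
$\pi$ is irreducible and unitary, then
\begin{equation}\label{loctrace}
\tr\pi(f)=
\begin{cases}
\varepsilon(\pi)\tr\lj(\pi)(f')&\text{if $\pi$ is $d$-compatible,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Averaging of functions}

Fix an open subgroup $K$ of $GL_n(O)$. Call a family $(\tau_s)_{s\in\Sigma}$ of
admissible unitary representations of $G$ {\bf continuous} if, locally on the
space $\Sigma$, the $\tau_s^K$ are identified with a fixed Hilbert space on which
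$\tau_s(h)$ is continuous in $s$ for each $h\in H(G,K)$. For example, the
representations induced from the unitary unramified twists of an irreducible
unitary representation form a continuous family, as one sees by restricting
functions to $GL_n(O)$.

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert-Schmidt
norm, and $\Omega^k$ for the set of products of $k$ elements of a set $\Omega$.

\begin{prop}\label{average}
Let $(\tau_s)_{s\in\Sigma}$ be a continuous family of irreducible unitary
representations, with $\Sigma$ compact. Let $f\in H(G,K)$ satisfy
$\tr\tau_s(f)=0$ for all $s$. There are functions $f_k\in H(G,K)$, $k\geq1$, a
compact set $\Omega\subset G$ and $\theta\in(0,1)$ such that:

{\rm (a)} $f_k-f$ is a sum of commutators, and $f_k$ is supported in $\Omega^k$;

{\rm (b)} $\|\pi(f_k)\|_2\leq\|\pi(f)\|_2$ for every irreducible unitary $\pi$;

{\rm (c)} $\|\tau_s(f_k)\|_2\leq\theta^k\|\tau_s(f)\|_2$ for every $s\in\Sigma$.
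\end{prop}

{\bf Proof.} The $H(G,K)$-module $\tau_s^K$ is finite dimensional, and is simple
or zero. By Burnside's theorem, $\End(\tau_s^K)$ is spanned by the images of
finitely many self-adjoint elements of $H(G,K)$. The same elements work in a
neighborhood of $s$. By compactness, one finite family $h_1,\dots,h_m$ works for
all $s$. Scale it so that $4\sum\|h_i\|_1^2\leq1$, and put
$$L(\varphi)=\varphi-\sum_i[h_i,[h_i,\varphi]],\qquad f_k=L^k(f).$$
Let $\Omega_0$ be a compact set containing $1$ and the supports of $f$ and the
$h_i$. Then $f_k$ is supported in $\Omega_0^{2k+1}$, so (a) holds with
$\Omega=\Omega_0^3$.

Let $\pi$ be irreducible and unitary. We have $\pi(f_k)=L_\pi^k(\pi(f))$, where
$L_\pi=1-\sum_i({\rm ad}\,\pi(h_i))^2$ acts on $\End(\pi^K)$. Each
${\rm ad}\,\pi(h_i)$ is self-adjoint for the Hilbert-Schmidt product, of norm at
most $2\|h_i\|_1$. So $L_\pi$ is self-adjoint and $0\leq L_\pi\leq1$. This gives
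(b).

The operator $L_\pi$ preserves the space of endomorphisms of trace zero, and
$$\langle L_\pi Y,Y\rangle=\|Y\|_2^2-\sum_i\|[\pi(h_i),Y]\|_2^2.$$
For $\pi=\tau_s$ the last sum vanishes only if $Y$ is a scalar. So it is positive
on the compact set of pairs $(s,Y)$ with $\tr Y=0$ and $\|Y\|_2=1$, and it is at
least $1-\theta$ there, for some $\theta\in(0,1)$. Thus $L_{\tau_s}$ has norm at
most $\theta$ on the endomorphisms of trace zero. This gives (c).\qed

\section{Main result}

\subsection{Basic facts}

From now on $F$ is a global field of characteristic $p$ with ring of adeles $\A$,
and $D$ is a central division algebra of dimension $n^2$ over $F$. We suppose
$n\geq2$, the case $n=1$ being trivial. Put $G=GL_n$ and $G'=D^\times$, and write
$G_v$, $G'_v$ for their groups of points over $F_v$. Let $d_v$ be the index of
$D\otimes F_v$, and $V$ the finite set of places where $d_v>1$. Class field theory
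gives the following (\cite[\S 32]{Re}):

- the Hasse invariant of $D$ at $v$ has order $d_v$, the sum of the invariants is
zero, and the least common multiple of the $d_v$ is $n$;

- an extension $E/F$ of degree $n$ embeds in $D$ if and only if $d_v$ divides
$[E_u:F_v]$ for all $v\in V$ and all places $u$ of $E$ above $v$.

For $S$ a finite set of places, $G^S$ is the restricted product of the $G_v$,
$v\notin S$. For $v\notin V$ we identify $D\otimes F_v$ with $M_n(F_v)$, in such a
way that a fixed basis of $D$ spans $M_n(O_v)$ for almost all $v$. Then
$G'(\A)=\prod_{v\in V}G'_v\times G^V$. We use product Haar measures, which agree
on $G^V$ and give volume one to each $GL_n(O_v)$.

As in \cite{Laf} and \cite{BR}, fix an idele $a$ of non zero degree, and view
$J=a^\z$ as a central subgroup. Put
$$\Gamma=G(F)J,\quad X=\Gamma\bc G(\A),\qquad
\Gamma'=G'(F)J,\quad X'=\Gamma'\bc G'(\A).$$
The groups $\Gamma\simeq G(F)\times J$ and $\Gamma'\simeq G'(F)\times J$ are
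discrete, and $X'$ is compact.

\subsection{Automorphic representations}

Let $R$ and $R'$ be the representations by right translation on $L^2(X)$ and
$L^2(X')$. Their irreducible subrepresentations are the {\bf discrete series} of
$G(\A)$ and $G'(\A)$. Nothing is lost by dividing by $J$: any central character
becomes trivial on $J$ after twisting the representation by a suitable
$\lambda^{\deg\circ\det}$. The representation $R'$ is a sum of discrete series
$\pi'$, with finite multiplicities $m(\pi')$. We write
$R=R_\disc\oplus R_\cont$, where $R_\disc$ is the closed span of the discrete
series.

A {\bf discrete pair} $(Q,\sigma)$ consists of a standard parabolic subgroup $Q$,
with block sizes $n_1,\dots,n_r$, and discrete series $\sigma_i$ of the groups
$GL_{n_i}(\A)$. Let $\U$ be the unit circle. For $\lambda\in\U^r$ put
$\sigma_i[\lambda_i]=\sigma_i\otimes\lambda_i^{\deg\circ\det}$, and let
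$I(Q,\sigma,\lambda)$ be the unitary representation of $G(\A)$ induced from
$\bigotimes_i\sigma_i[\lambda_i]$.

\begin{theo}\label{spectral}
Let $K$ be an open subgroup of $\prod_vGL_n(O_v)$.

{\rm (a)} The space $R_\disc^K$ is finite dimensional. Only finitely many discrete
pairs satisfy $I(Q,\sigma,\lambda)^K\neq0$, a condition independent of $\lambda$.

{\rm (b)} For $f\in H(G(\A),K)$ we have
$\|R_\cont(f)\|\leq\sup\|I(Q,\sigma,\lambda)(f)\|$, the supremum being over those
of these pairs with $Q\neq G$, and over $\lambda\in\U^r$.
\end{theo}

The first assertion of (a) is due to Harder \cite{Ha2} for cusp forms, and extends
to the residual spectrum by \cite{MW1}; see also \cite[Th\'eor\`eme 7.1.1]{LL}. It
implies the second one. Indeed, if $K$ contains the principal congruence subgroup
of some level and $I(Q,\sigma,\lambda)^K\neq0$, then each $\sigma_i$ has a non
zero vector of that level. Part (b) follows from the decomposition theorem of
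Langlands and Morris (\cite[VI.2.1]{MW2}), which embeds $R_\cont$ in a sum of
direct integrals of representations $I(Q,\sigma,\lambda)$ with $Q\neq G$.

\begin{theo}\label{rigid} {\rm (\cite{Sh}, \cite{JS}, \cite{MW1})}
The discrete series of $G(\A)$ occur with multiplicity one. The local components
of $I(Q,\sigma,\lambda)$ outside any finite set of places determine the
$\sigma_i[\lambda_i]$, and so the block sizes of $Q$, up to order. The case $Q=G$
is included.
\end{theo}

Here is how the second assertion is read off from the references. By \cite{MW1},
$\sigma_i[\lambda_i]$ is determined by its cuspidal support, which has the form
$\rho_i|\det|^{(m_i-1)/2},\dots,\rho_i|\det|^{(1-m_i)/2}$ with $\rho_i$ unitary
and cuspidal. By \cite[Theorem 4.4]{JS}, almost all local components determine the
union of these supports, with multiplicities. The number of indices $i$ with
$(\rho_i,m_i)=(\rho,m)$ is the multiplicity of $\rho|\det|^{(m-1)/2}$ in this union
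minus that of $\rho|\det|^{(m+1)/2}$.

\begin{theo}\label{finite} {\rm (\cite{Ba1})}
Up to isomorphism, only finitely many discrete series of $G'(\A)$ have prescribed
components outside a given finite set of places.
\end{theo}

This theorem rests on the Godement-Jacquet functional equation, which bounds the
conductors. It is used only in Subsection \ref{end}.

\subsection{Claim of the correspondence}

A discrete series $\pi$ of $G(\A)$ is {\bf $D$-compatible} if $\pi_v$ is
$d_v$-compatible for each $v\in V$. The next two statements are the main theorems
of \cite{BR}.

\begin{theo}\label{main} {\bf Global correspondence.}
For each $D$-compatible discrete series $\pi$ of $G(\A)$ there is exactly one
discrete series $\pi'={\bf G}(\pi)$ of $G'(\A)$ such that
$$\pi'_v\simeq\lj(\pi_v)\quad(v\in V),\qquad \pi'_v\simeq\pi_v\quad(v\notin V).$$
The map ${\bf G}$ is a bijection from the $D$-compatible discrete series of $G(\A)$
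onto the discrete series of $G'(\A)$.
\end{theo}

\begin{theo}\label{mult} {\bf Multiplicity one.}

{\rm (a)} Every discrete series $\pi'$ of $G'(\A)$ has $m(\pi')=1$.

{\rm (b)} Two discrete series of $G'(\A)$ with isomorphic components at almost all
places are the same subspace of $L^2(X')$.
\end{theo}

\section{The proof}

\subsection{Transfer of global functions}

Consider functions
$$f=\bigotimes_{v\in V}f_v\otimes f^V\in H(G(\A)),\qquad
f'=\bigotimes_{v\in V}f'_v\otimes f^V\in H(G'(\A)),$$
with the same factor $f^V\in H(G^V)$. We say that $f$ {\bf corresponds} to $f'$ if
$f_v\lra f'_v$ for all $v\in V$. A function {\bf almost corresponds} to $f'$ if it
is obtained from such an $f$ by adding a sum of commutators to $f_w$, for a single
place $w\in V$. A function on $G(\A)$ is {\bf elliptic} if it vanishes on every
conjugate of $Q(\A)$, for every standard parabolic subgroup $Q\neq G$.

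\begin{lemme}\label{twoplaces}
{\rm (a)} For each $w\in V$, the $d_v$ with $v\in V\setminus\{w\}$ have least common
multiple $n$. In particular $V\setminus\{w\}$ is not empty.

{\rm (b)} A function which almost corresponds to some $f'$ is elliptic.
\end{lemme}

{\bf Proof.} The invariant at $w$ is minus the sum of the others, so $d_w$ divides
the least common multiple of the other $d_v$. This gives (a). Let $w$ be the place
which was modified, and let $Q\neq G$. By (a) there is $v\in V\setminus\{w\}$ such
that $d_v$ does not divide the first block size of $Q$. Apply Lemma \ref{induced}
at $v$.\qed

\subsection{Support of the kernel}

Let $K$ be an open compact subgroup of $G(\A)$ and $f\in H(G(\A),K)$. The operator
$R(f)$ has kernel
$$\K_f(x,y)=\sum_{\gamma\in\Gamma}f(x^{-1}\gamma y).$$
The sum is locally finite, and right $K$-invariant in both variables. Let
$Y\subset X$ be a finite union of $K$-orbits. Multiplication by $1_Y$ is an
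orthogonal projection $p_Y$ of $L^2(X)^K$, of rank $|Y/K|$. Computing in the
orthogonal basis formed by the characteristic functions of the orbits, we get
\begin{equation}\label{cut}
\int_Y\K_f(x,x)\,dx=\tr(p_YR(f)).
\end{equation}
In the same way $\int_{X'}\K_{f'}(x,x)\,dx=\tr R'(f')$ for $f'\in H(G'(\A))$.

\begin{lemme}\label{support}
Let $\Omega\subset G(\A)$ be compact. There are $K$-stable subsets
$Y_1\subset Y_2\subset\cdots$ of $X$, with union $X$ and with
$|Y_k/K|=O(k^{n-1})$, such that $\K_f(x,x)=0$ for all $x\notin Y_k$ and all elliptic
$f$ supported in $\Omega^k$.
\end{lemme}

{\bf Proof.} Let $\alpha$ be an idele equal to the inverse of a uniformizer at one
place and to $1$ elsewhere, so that $|\alpha|>1$. For integers
$m_1\geq\dots\geq m_n=0$ put $\delta_m=\diag(\alpha^{m_1},\dots,\alpha^{m_n})$.
There is a compact set $C=CK$ such that
\begin{equation}\label{siegel}
G(\A)=\bigcup_m\Gamma\delta_mC.
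\end{equation}
Indeed, let $N$ be the upper unipotent group. By reduction theory (\cite{Ha1},
\cite[I.2.1]{MW2}), $G(\A)$ is the union of the sets
$G(F)N(\A)\,y\prod_vGL_n(O_v)$, where $y=\diag(y_i)$ and the $|y_i/y_{i+1}|$ are
bounded below by a fixed positive constant. The idele classes of norm one form a
compact group. So, up to $J$ and rational diagonal matrices, $y$ is the product of
some $\delta_m$ and an element of a fixed compact set. Next, $N(\A)=N(F)C_N$ with
$C_N$ compact. The sets $\delta_m^{-1}C_N\delta_m$ stay in a fixed compact set,
since this conjugation multiplies the entries by integral adeles. This gives
\eqref{siegel}.

For $g\in G(\A)$ put
$$\hgt(g)=|\det g|^{-1/n}\prod_v\max_{i,j}|g_{ij}|_v.$$
This function is submultiplicative, invariant under the center and bounded on
compact sets. So there is an integer $e\geq1$ such that $\hgt\leq|\alpha|^{ek}$ on
$C\Omega^kC^{-1}$ for all $k\geq1$. Let $Y_k$ be the image in $X$ of the union of the
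$\delta_mC$ with $m_1\leq nek$. As $C/K$ is finite, $|Y_k/K|=O(k^{n-1})$.

A point outside $Y_k$ has a representative $x\in\delta_mC$ with $m_1>nek$. Then
$m_l-m_{l+1}>ek$ for some $l$. Suppose that $x^{-1}z\gamma x\in\Omega^k$, with
$z\in J$ and $\gamma\in G(F)$. If $\gamma_{ij}\neq0$, the product formula gives
$$|\alpha|^{m_j-m_i}\leq\hgt(\delta_m^{-1}\gamma\delta_m)\leq|\alpha|^{ek}.$$
Hence $\gamma_{ij}=0$ for $j\leq l<i$. So $z\gamma\in Q(\A)$, where $Q$ has block sizes
$l$ and $n-l$, and $f(x^{-1}z\gamma x)=0$ for elliptic $f$.\qed

\subsection{The geometric side}

\begin{prop}\label{geometric}
If $f$ almost corresponds to $f'$, then
$$\int_X\K_f(x,x)\,dx=\tr R'(f').$$
\end{prop}

{\bf Proof.} The function $|f|$ is elliptic, so $\K_{|f|}(x,x)$ has compact support by
Lemma \ref{support}. We may therefore integrate $\K_f(x,x)$ one conjugacy class of
$\Gamma$ at a time. The same holds for $\K_{f'}(x,x)$, as $X'$ is compact.

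Let $z\in J$ and $\gamma\in G(F)$, and suppose that the class of $z\gamma$
contributes. Since $f$ is elliptic, $\gamma$ preserves no proper non zero subspace of
$F^n$, so $P_\gamma$ is irreducible. Looking at an unmodified place of $V$, we see that
$P_\gamma$ is separable. If the class of $z\gamma'\in\Gamma'$ contributes, then
$P_{\gamma'}$ is separable. It is then the minimal polynomial of $\gamma'$, and is
irreducible because $D$ is a division algebra. By the Skolem-Noether theorem, these
classes are determined on both sides by the pairs $(z,P)$, with $P$ monic, irreducible
and separable of degree $n$.

Fix such a pair, an element $\gamma\in G(F)$ with $P_\gamma=P$, and put $E=F[\gamma]$.
Unfolding the integral, the class of $z\gamma$ contributes
\begin{equation}\label{term}
\vol(E^\times J\bc\A_E^\times)\ \Phi(f^V,z\gamma)\prod_{v\in V}\Phi(f_v,z_v\gamma).
\end{equation}
Commutators do not change this expression, so in evaluating it we may suppose that
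$f_v\lra f'_v$ for all $v\in V$.

If $E$ does not embed in $D$, there is no class with invariants $(z,P)$ in $\Gamma'$.
Also $\gamma\notin\tg_v^{d_v}$ for some $v\in V$, so \eqref{term} is zero.

If $E$ embeds in $D$, let $\gamma'$ be the image of $\gamma$. The class of $z\gamma'$
contributes \eqref{term} with $f',\gamma'$ in place of $f,\gamma$, for the same measure
on $\A_E^\times$. The factors at $V$ agree by Lemma \ref{transfer} (a). The factors
outside $V$ agree because $\gamma$ and $\gamma'$ are conjugate in $G^V$. Indeed, they are
conjugate at each $v\notin V$. For almost all $v$ they lie in $GL_n(O_v)$ and $P$ is
separable modulo $v$, and then both are conjugate under $GL_n(O_v)$ to the companion
matrix of $P$.\qed

\subsection{The spectral side}

Let $S\supset V$ be a finite set of places, $K^S=\prod_{v\notin S}GL_n(O_v)$, and
$\T=H(G^S,K^S)$, a commutative algebra with unit $1_{K^S}$. Call a character
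$c:\T\to\cc$ {\bf hermitian} if $c(b^*)=\overline{c(b)}$ for all $b$. Let $\pi$ be an
irreducible unitary representation of $G(\A)$ or $G'(\A)$ with $\pi^{K^S}\neq0$. Then
$\T$ acts on $\pi^{K^S}$ by a hermitian character $c_\pi$, and
$|c_\pi(b)|\leq\|b\|_1$. Giving $c_\pi$ is the same as giving the $\pi_v$ for
$v\notin S$.

Fix a hermitian character $c$. Let $DS_c$ and $DS'_c$ be the sets of isomorphism classes
of discrete series $\pi$ of $G(\A)$ and of $G'(\A)$ with $\pi^{K^S}\neq0$ and $c_\pi=c$.
Fix also functions
$$f=\bigotimes_{v\in S}f_v\otimes1_{K^S},\qquad
f'=\bigotimes_{v\in S}f'_v\otimes1_{K^S}$$
such that $f$ corresponds to $f'$. They are bi-invariant under open compact subgroups
$K=\prod_{v\in S}K_v\times K^S$ and $K'=\prod_{v\in S}K'_v\times K^S$, and we take
$K_v\subset GL_n(O_v)$.

\begin{prop}\label{sequence}
There are functions $f_k\in H(G(\A),K)$ and $f'_k\in H(G'(\A),K')$, $k\geq1$, a compact
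set $\Omega\subset G(\A)$ and $\theta\in(0,1)$ such that:

{\rm (a)} $f_k$ almost corresponds to $f'_k$, and is supported in $\Omega^k$;

{\rm (b)} $\|R_\cont(f_k)\|=O(\theta^k)$ and $\|R_\disc(f_k)\|=O(1)$;

{\rm (c)} as $k\to\infty$,
$$\tr R_\disc(f_k)\to\sum_{\pi\in DS_c}\tr\pi(f),\qquad
\tr R'(f'_k)\to\sum_{\pi'\in DS'_c}m(\pi')\tr\pi'(f').$$
\end{prop}

{\bf Proof.} Let $\Sigma$ be the set of triples $s=(Q,\sigma,\lambda)$ occurring in
Theorem \ref{spectral} (b). It is a finite disjoint union of compact tori. Write $I_s$
for $I(Q,\sigma,\lambda)$ and $c_s$ for its character of $\T$. For each place $v$, the
components $I_{s,v}$ form a continuous family, and they are irreducible by Theorem
\ref{localfacts} (c). For each $b\in\T$ the function $s\mapsto c_s(b)$ is continuous.

{\it Choice of a place.} By Theorem \ref{rigid}, all the $s\in\Sigma$ with $c_s=c$ have
the same block sizes up to order. These sizes are less than $n$, so we can choose
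$w\in V$ such that $d_w$ does not divide all of them. If there is no such $s$, take any
$w\in V$. Let $\Sigma_1$ be the union of the tori whose block sizes are not all divisible
by $d_w$, and $\Sigma_2$ the union of the others. Both sets are compact. By Lemma
\ref{induced} and the choice of $w$,
$$\tr I_{s,w}(f_w)=0\quad(s\in\Sigma_1),\qquad c_s\neq c\quad(s\in\Sigma_2).$$
Let $f_{w,k}$ and $\theta$ be given by Proposition \ref{average}, applied to $f_w$ and the
family $(I_{s,w})_{s\in\Sigma_1}$.

{\it Choice of a Hecke operator.} Let $\Pi$ be the set of classes of discrete series of
$G(\A)$ with a non zero $K$-fixed vector and of $G'(\A)$ with a non zero $K'$-fixed
vector. It is finite, by Theorem \ref{spectral} (a) and the compactness of $X'$. So the set
$$\mathcal C=\{c_s:s\in\Sigma_2\}\cup\{c_\pi:\pi\in\Pi,\ c_\pi\neq c\}$$
is compact for pointwise convergence, and it does not contain $c$. Each
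$c'\in\mathcal C$ differs from $c$ on some self-adjoint $b\in\T$. Subtracting the real
number $c(b)$ from $b$, we may suppose that $c(b)=0$ and $c'(b)\neq0$. By compactness there
are finitely many self-adjoint $b_j\in\ker c$ with no common zero in $\mathcal C$. Scale
them so that $\sum\|b_j\|_1^2\leq1$, and put
$$t=1-\sum_jb_j*b_j\in\T.$$
Then $c(t)=1$, and $0\leq c_s(t)\leq1$ for all $s\in\Sigma$. After increasing $\theta<1$,
we also have $0\leq c'(t)\leq\theta$ for all $c'\in\mathcal C$.

{\it The functions.} With $t^k$ the $k$-th convolution power, put
$$f_k=f_{w,k}\otimes\bigotimes_{v\in S\setminus\{w\}}f_v\otimes t^k,\qquad
f'_k=\bigotimes_{v\in S}f'_v\otimes t^k.$$
Then (a) follows from Proposition \ref{average} (a). For $s\in\Sigma$ we have
$$\|I_s(f_k)\|\leq\|I_{s,w}(f_{w,k})\|_2\ c_s(t)^k\prod_{v\in S\setminus\{w\}}\|f_v\|_1.$$
The product of the first two factors is at most $\theta^k\|I_{s,w}(f_w)\|_2$. On
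$\Sigma_1$ this follows from Proposition \ref{average} (c). On $\Sigma_2$ it follows from
Proposition \ref{average} (b) and $c_s(t)\leq\theta$. The continuous function
$\|I_{s,w}(f_w)\|_2$ is bounded on $\Sigma$, so Theorem \ref{spectral} (b) gives the first
half of (b). The second half follows from the same inequality and Proposition
\ref{average} (b), applied to the finitely many discrete series of $G(\A)$ in $\Pi$.

Finally, traces vanish on commutators. For $\pi$ and $\pi'$ in $\Pi$ we therefore have
$$\tr\pi(f_k)=c_\pi(t)^k\tr\pi(f),\qquad\tr\pi'(f'_k)=c_{\pi'}(t)^k\tr\pi'(f').$$
The factor $c_\pi(t)^k$ is $1$ if $c_\pi=c$ and tends to $0$ otherwise, and likewise for
$\pi'$. The discrete series outside $\Pi$ contribute nothing. This proves (c).\qed

\subsection{Comparison with $G'(\A)$}

\begin{prop}\label{identity}
For $S$, $c$, $f$ and $f'$ as above,
$$\sum_{\pi\in DS_c}\tr\pi(f)=\sum_{\pi'\in DS'_c}m(\pi')\tr\pi'(f').$$
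\end{prop}

{\bf Proof.} Take $f_k$, $f'_k$, $\Omega$ and $\theta$ from Proposition \ref{sequence}, and
$Y_k$ from Lemma \ref{support}. The projections $p_k=p_{Y_k}$ have rank $O(k^{n-1})$ and
tend strongly to the identity of $L^2(X)^K$. The functions $f_k$ are elliptic by Lemma
\ref{twoplaces}. By Proposition \ref{geometric}, Lemma \ref{support} and \eqref{cut},
$$\tr R'(f'_k)=\int_{Y_k}\K_{f_k}(x,x)\,dx=\tr(p_kR(f_k)).$$
Write $R(f_k)=R_\disc(f_k)+R_\cont(f_k)$ on $L^2(X)^K$, each term being zero on the other
summand. Then
$$\tr R'(f'_k)-\tr R_\disc(f_k)
=\tr\big(p_kR_\cont(f_k)\big)-\tr\big((1-p_k)R_\disc(f_k)\big).$$
The first term on the right is at most
$${\rm rank}(p_k)\,\|R_\cont(f_k)\|=O(k^{n-1}\theta^k)$$
in absolute value. The second is at most
$$\|R_\disc(f_k)\|\sum_\phi\|(1-p_k)\phi\|,$$
where $\phi$ runs over a fixed orthonormal basis of the finite dimensional space
$R_\disc^K$. Both bounds tend to $0$. We conclude by Proposition \ref{sequence} (c).\qed

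\subsection{End of the proof}\label{end}

Keep $S$ and $c$. By Theorem \ref{rigid}, $DS_c$ has at most one element. By Theorem
\ref{finite}, $DS'_c$ is finite. Choose arbitrary functions $f'_v\in H(\tg'_v)$ for
$v\in S$. Lemma \ref{transfer} provides a function $f$ which corresponds to $f'$.
Proposition \ref{identity} and \eqref{loctrace} then give
$$\sum_{\pi'\in DS'_c}m(\pi')\prod_{v\in S}\tr\pi'_v(f'_v)
=\pm\prod_{v\in V}\tr\lj(\pi_v)(f'_v)\prod_{v\in S\setminus V}\tr\pi_v(f'_v)$$
if $DS_c$ consists of a $D$-compatible $\pi$, the sign being
$\prod_{v\in V}\varepsilon(\pi_v)$. In all other cases the left side is zero.

The elements of $DS'_c$ are distinguished by their components at $S$, and the $m(\pi')$
are positive integers. Apply the linear independence of Theorem \ref{localfacts} (a) at
each place of $S$. We obtain:

- $DS'_c$ is non empty if and only if $DS_c$ consists of a $D$-compatible $\pi$;

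- in that case $DS'_c$ has a single element $\pi'$, with $m(\pi')=1$,
$\pi'_v\simeq\lj(\pi_v)$ for $v\in V$, and $\pi'_v\simeq\pi_v$ for $v\notin V$.

Every discrete series of either group belongs to some $DS_c$ or $DS'_c$. If two of them
agree at almost all places, the same $S$ and $c$ serve for both, once $S$ is large enough.
Starting from discrete series of $G'(\A)$, we get Theorem \ref{mult}. Starting from a
$D$-compatible $\pi$, we get the existence and uniqueness of ${\bf G}(\pi)$. The map
${\bf G}$ is surjective by the two points above, and injective because $DS_c$ has at most
one element. This proves Theorem \ref{main}.\qed

\end{document}
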